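\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{claim}{Claim}[section]

\def\qed{\hfill\rule{4pt}{7pt}}
\def\pf{\noindent{\it Proof. }}

\begin{document}

\title{A short proof of the optimal binding function for\\ (cap, even hole)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em hole} is a chordless cycle on four or more vertices, and a {\em cap} consists of a hole and one more vertex whose neighbors on the hole are the two ends of an edge. Chen, Xu and Xu proved that $\chi(G)\le\lceil\frac54\omega(G)\rceil$ for every (cap, even hole)-free graph $G$, and that $\chi(G)\le\lceil\frac76\omega(G)\rceil$ if $5$-holes are excluded too. We give one short argument for both bounds. It shows, for every $q\ge2$, that $\chi(G)\le\lceil\frac{2q+1}{2q}\omega(G)\rceil$ when $G$ also has no hole of length less than $2q+1$. The structure theorems used in the earlier proofs reduce the problem to clique blowups of a triangle-free graph $F$. We map $F$ to the Kneser graph $K(2q+1,q)$, and an explicit rule turns this one map into a coloring of every clique blowup of $F$.
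\end{abstract}

\section{Introduction}

We consider finite simple graphs, and write $[k]=\{1,\ldots,k\}$. The chromatic number and the clique number of a graph $G$ are denoted by $\chi(G)$ and $\omega(G)$. We call $G$ {\em $(H_1,H_2,\ldots)$-free} if none of the graphs $H_i$ occurs in $G$ as an induced subgraph. A {\em hole} is a chordless cycle on four or more vertices; it is {\em even} or {\em odd} according to its length. Following Gy\'arf\'as \cite{G75}, a function $f$ is a {\em binding function} of a class of graphs if every member $G$ of the class has $\chi(G)\le f(\omega(G))$.

Graphs without holes satisfy $\chi=\omega$ by a theorem of Dirac \cite{D61}. For even hole-free graphs, Chudnovsky and Seymour \cite{CS23} obtained the binding function $2\omega-1$, and Huang, Zhou and Chang \cite{HZC26} conjecture that $\lceil\frac54\omega\rceil$ is one as well.

A {\em cap} consists of a hole and one more vertex whose neighbors on the hole are the two ends of an edge. In 2018, Cameron, da Silva, Huang and Vu\v{s}kovi\'c \cite{CdHV18} described the structure of (cap, even hole)-free graphs, derived the bound $\frac32\omega$, and raised the following question.

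\begin{problem}\label{pro}{\em \cite{CdHV18}}
Is $\lceil\frac54\omega\rceil$ a binding function of the class of (cap, even hole)-free graphs?
\end{problem}

A {\em clique blowup} of a graph $F$ has a possibly empty clique $Q_v$ in place of each vertex $v$ of $F$, with all edges between $Q_u$ and $Q_v$ if $uv\in E(F)$, and none otherwise. It is denoted by $F^t$ when $|Q_v|=t$ for all $v$.

After the bounds $\lceil\frac43\omega\rceil$ of Wu and Xu \cite{WX19} and $\lceil\frac97\omega\rceil+1$ of Xu \cite{X21}, Problem~\ref{pro} was solved by Chen, Xu and Xu \cite{CXX25}, who also obtained $\lceil\frac76\omega\rceil$ in the absence of $5$-holes. They reduce these two statements to clique blowups with $\omega\le4$ and $\omega\le12$, respectively, and settle those by case analysis. They suggested that $\lceil\frac{2q+1}{2q}\omega\rceil$ is a bound whenever no hole has length less than $2q+1$. For $q\ge3$, this was proved in 2026 by Deng and Zhu \cite{DZ26} and by Liu, Sun and Wang \cite{LSW26}. Both proofs establish an extension lemma for blowups of paths with arbitrary clique sizes, and then verify a system of inequalities for two holes sharing an edge. Both need $q\ge3$ in this last step, so they do not yield the bound $\lceil\frac54\omega\rceil$.

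In all three proofs, the work lies in extending a coloring through cliques of unequal sizes. Our first theorem removes this task: the clique sizes can be ignored until the very end.

\begin{theorem}\label{blowup}
Let $F$ be a graph and let $m\le k$ be positive integers. Suppose that there are sets $A(v)\subseteq[k]$, for $v\in V(F)$, such that
$$A(u)\cap A(v)=\emptyset\quad\mbox{and}\quad |A(u)\cup A(v)|\ge m\qquad\mbox{for every }uv\in E(F).$$
Then every clique blowup $G$ of $F$ with $\omega(G)\le m$ is $k$-colorable.
\end{theorem}

We obtain the sets $A(v)$ from a homomorphism to a Kneser graph. This proves the main theorem of \cite{CXX25} and its extension in \cite{DZ26,LSW26} together, with no case analysis on $q$, on $\omega$, or on the clique sizes.

\begin{theorem}\label{main}
Let $q\ge2$, and let $G$ be a (cap, even hole)-free graph with no hole of length less than $2q+1$. Then
$$\chi(G)\le\Big\lceil\frac{2q+1}{2q}\,\omega(G)\Big\rceil,$$
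with equality for $G=C_{2q+1}^t$ and every $t\ge1$. In particular, $\lceil\frac54\omega\rceil$ is a binding function of (cap, even hole)-free graphs, $\lceil\frac76\omega\rceil$ is one of (cap, even hole, $5$-hole)-free graphs, and both are attained.
\end{theorem}

The reduction to clique blowups and the induction along ears are taken from the earlier proofs \cite{WX19,CXX25,DZ26,LSW26}. The rule behind Theorem~\ref{blowup} is in the spirit of Stahl's homomorphism from the Kneser graph $K(n,r)$ to $K(n-2,r-1)$ \cite{S76}, which also exchanges colors according to their order. The closest results on blowups are the reduction theorem of \cite{CXX25}, the bound $\lceil\frac54\omega\rceil$ of Karthick and Maffray \cite{KM19} for clique blowups of the Petersen graph $K(5,2)$, and a lemma of Chen and Xu \cite[Lemma 4.6]{CX24} on triangle-free graphs $F$ with $\chi(F^2)\le5$. None of these is used here.

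Section 2 states the two structure theorems we need. Theorem~\ref{blowup} is proved in Section 3, where we also recover the reduction theorem of \cite{CXX25}, and Theorem~\ref{main} is proved in Section 4.

\section{Notations and Preliminary Results}

A {\em clique cutset} of $G$ is a possibly empty clique whose deletion leaves a disconnected graph. A vertex is {\em universal} if it is adjacent to all other vertices. Apart from Dirac's theorem, we quote only the following two results. They are purely structural, both were known when Problem~\ref{pro} was posed, and both are also used in \cite{CXX25,DZ26,LSW26}.

\begin{lemma}\label{cap}{\em \cite{CdHV18}}
Suppose that a (cap, $4$-hole)-free graph $G$ has a hole, but has neither a clique cutset nor a universal vertex. Then $G$ is a clique blowup of a triangle-free induced subgraph $F$ of $G$ that has at least three vertices and no clique cutset.
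\end{lemma}

Let $F'$ be an induced subgraph of $F$. We say that $F$ arises from $F'$ by {\em adding an ear} if there are three consecutive vertices $x,y,z$ of a hole of $F'$, and an induced $xz$-path $P$ in $F$, such that
\begin{itemize}
\item[(a)] the internal vertices of $P$ are exactly the vertices of $V(F)\setminus V(F')$;
\item[(b)] none of them has a neighbor in $V(F')\setminus\{x,y,z\}$;
\item[(c)] $y$ is adjacent to at least one of them.
\end{itemize}

\begin{lemma}\label{ear}{\em \cite[Theorem 6.4]{CCKV00}}
Every (triangle, even hole)-free graph with at least three vertices and no clique cutset can be built from a hole by repeatedly adding an ear.
\end{lemma}

The theorem in \cite{CCKV00} is stronger. It covers triangle-free odd-signable graphs other than the cube, and these include all (triangle, even hole)-free graphs. Its ears are ``good'', which requires in particular that $y$ have an odd number of neighbors on $P$; this gives (c). See \cite{MT26} for a recent treatment.

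The {\em Kneser graph} $K(2q+1,q)$ has the $q$-element subsets of $\mathbb Z_{2q+1}$ as its vertices, two of them being adjacent when they are disjoint. Each vertex has $q+1$ neighbors. A {\em homomorphism} between graphs is a map of vertices that sends edges to edges.

\section{Proof of Theorem~\ref{blowup}}

For each vertex $v$ of $F$, list the $k$ colors as follows:
\begin{center}
{\em first those in $A(v)$ in increasing order, then the others in decreasing order.}
\end{center}
Color the vertices of $Q_v$ with the first $|Q_v|$ colors of this list, one color each. This is possible as $|Q_v|\le m\le k$.

Suppose that $uv\in E(F)$ and that some color $c$ appears on both $Q_u$ and $Q_v$. Since $A(u)$ and $A(v)$ are disjoint, we may assume that $c\notin A(u)$. In the list of $u$, the color $c$ is then preceded by all colors of $A(u)$ and by all colors greater than $c$. In the list of $v$, it is preceded by all colors of $A(v)$ smaller than $c$, whether or not $c\in A(v)$. So every color of $A(u)\cup A(v)$ appears on the clique $Q_u\cup Q_v$, and $c$ appears there twice. Hence
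$$\omega(G)\ge|Q_u\cup Q_v|>|A(u)\cup A(v)|\ge m,$$
a contradiction. Thus the coloring is proper. \qed

\medskip

The reduction theorem of \cite{CXX25} says that, for $p>2q$, the bound $\lceil\frac p{2q}\omega\rceil$ holds for all clique blowups of a triangle-free graph $F$ once it holds for those with clique number at most $\max\{\frac{2q(p-q-2)}{p-2q},2q\}$. Since $\omega(F^r)\le2r$, it is contained in the following corollary, which is not needed for Theorem~\ref{main}.

\begin{corollary}\label{reduction}
Let $p,q$ be positive integers with $p\ge2q$, and let $F$ be a triangle-free graph with $\chi(F^r)\le\lceil pr/q\rceil$ for all $r\in[q]$. Then every clique blowup $G$ of $F$ satisfies $\chi(G)\le\lceil\frac p{2q}\omega(G)\rceil$.
\end{corollary}

\pf We may assume that $\omega(G)\ge2$. Write $\lfloor\omega(G)/2\rfloor=b=aq+r$ with $a\ge0$ and $r\in[q]$. Coloring $a$ copies of $F^q$ and one copy of $F^r$ with disjoint palettes gives a coloring of $F^b$ with $ap+\lceil pr/q\rceil=\lceil pb/q\rceil$ colors. Apply Theorem~\ref{blowup} to its color sets, with $m=2b$. It shows that all clique blowups of $F$ with clique number at most $2b$ are $\lceil pb/q\rceil$-colorable, which settles the case $\omega(G)=2b$.

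If $\omega(G)=2b+1$, choose one vertex from each $Q_v$ with $|Q_v|>b$. These vertices form a stable set, and it meets every maximum clique because $F$ is triangle-free. So $\chi(G)\le\lceil pb/q\rceil+1\le\lceil\frac p{2q}(2b+1)\rceil$. \qed

\section{Proof of Theorem~\ref{main}}

The sets required by Theorem~\ref{blowup} come from the next lemma, in which no blowup is involved.

\begin{lemma}\label{kneser}
Let $q\ge2$, and let $F$ be a (triangle, even hole)-free graph with at least three vertices, no clique cutset, and no hole of length less than $2q+1$. Then there is a homomorphism from $F$ to $K(2q+1,q)$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{main} from Lemma~\ref{kneser}.}
Put $\omega=\omega(G)$, $s=\lceil\frac{\omega}{2q}\rceil$ and $k=\omega+s=\lceil\frac{2q+1}{2q}\omega\rceil$. We show by induction on $|V(G)|$ that $G$ is $k$-colorable.

If $G$ has no hole, then $\chi(G)=\omega$ by \cite{D61}. If $G$ has a clique cutset, then $G$ is the union of two proper induced subgraphs meeting in a clique; we $k$-color both, and rename the colors of one so that the colorings agree on that clique. If $v$ is a universal vertex, we color $G-v$ with $(\omega-1)+s$ colors and give $v$ a new one. So by Lemma~\ref{cap} we may assume that $G$ is a clique blowup of a graph $F$ satisfying the hypotheses of Lemma~\ref{kneser}.

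Let $\phi$ be a homomorphism from $F$ to $K(2q+1,q)$, and set
$$A(v)=\{c\in[k] : c\bmod(2q+1)\in\phi(v)\}.$$
If $uv\in E(F)$, then $\phi(u)$ and $\phi(v)$ are disjoint and cover all residues but one. Since $k\le(2q+1)s$, the missing residue class has at most $s$ members in $[k]$. Thus $A(u)\cap A(v)=\emptyset$ and $|A(u)\cup A(v)|\ge k-s=\omega$. By Theorem~\ref{blowup}, $G$ is $k$-colorable.

For equality, we use the usual example $C_{2q+1}^t$. In a hole or a cap, no two vertices have the same closed neighborhood. Hence a hole or cap of $C_{2q+1}^t$ meets each $Q_v$ at most once, and so is a copy of $C_{2q+1}$. Therefore $C_{2q+1}^t$ satisfies the hypotheses of the theorem. It has $(2q+1)t$ vertices, clique number $2t$, and no stable set of size $q+1$, so its chromatic number is at least $\lceil\frac{(2q+1)t}{q}\rceil=\lceil\frac{2q+1}{2q}\cdot2t\rceil$. The last assertion of the theorem consists of the cases $q=2$ and $q=3$. \qed

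\subsection{Proof of Lemma~\ref{kneser}}

We use a standard property of $K(2q+1,q)$.

\begin{claim}\label{walk}
Let $X$ and $Z$ be distinct neighbors of a vertex $Y$ of $K(2q+1,q)$. For every odd $\ell\ge2q-1$, there is a walk of length $\ell$ from $X$ to $Z$.
\end{claim}

\pf The sets $X$ and $Z$ are distinct $q$-subsets of the $(q+1)$-element complement of $Y$. After permuting $\mathbb Z_{2q+1}$, we may assume that $X=\{q+1,\ldots,2q\}$ and $Z=\{q+2,\ldots,2q+1\}$. Let $I_j=\{jq+1,\ldots,jq+q\}$, taken modulo $2q+1$. Then $I_j$ and $I_{j+1}$ are disjoint, $I_1=X$, and $I_{2q}=Z$ because $2q\cdot q\equiv q+1$. So $I_1I_2\cdots I_{2q}$ is a walk of length $2q-1$ from $X$ to $Z$. Going back and forth along an edge increases the length by two. \qed

\medskip

Every induced cycle of $F$ has odd length at least $2q+1$. So Claim~\ref{walk} gives the following extension rule for a partially defined homomorphism $\phi$.
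\begin{quote}
$(*)$ Let $a,y,b$ be consecutive vertices of an induced cycle $C$ of $F$, and suppose that these are the only vertices of $C$ on which $\phi$ is defined. If $\phi(a)$ and $\phi(b)$ are distinct neighbors of $\phi(y)$, then $\phi$ extends to a homomorphism on $C$.
\end{quote}
Indeed, $C-y$ is an $ab$-path of odd length at least $2q-1$, and we map it onto a walk from $\phi(a)$ to $\phi(b)$.

We now define $\phi$ along the construction in Lemma~\ref{ear}. On the initial hole, map one vertex arbitrarily, map its two neighbors to distinct neighbors of its image, and apply $(*)$.

Suppose that $\phi$ is defined on the graph built so far, and that the next ear is $P$, with $x,y,z$ as in Section 2. Let $x=a_0,a_1,\ldots,a_r=z$ be the neighbors of $y$ on $P$, in order. By (c), $r\ge2$. Both $\phi(a_0)$ and $\phi(a_r)$ are neighbors of $\phi(y)$, possibly the same one. As $\phi(y)$ has $q+1\ge3$ neighbors, we can choose $\phi(a_1),\ldots,\phi(a_{r-1})$ among them, one at a time, so that $\phi(a_{i-1})\ne\phi(a_i)$ for all $i\in[r]$: each choice has to avoid at most two values.

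For each $i\in[r]$, the subpath of $P$ from $a_{i-1}$ to $a_i$ forms an induced cycle with $y$. Extend $\phi$ to each of these cycles by $(*)$. The extensions are compatible because the subpaths have disjoint interiors. By (a) and (b), the cycles contain all new vertices and all new edges. So $\phi$ remains a homomorphism, and Lemma~\ref{kneser} follows. \qed

\medskip

\noindent{\bf Remark:} The same proof gives the bound $g(\omega)=\omega+\lceil\frac{\omega-1}{2q}\rceil$, which saves one color when $\omega\equiv1\pmod{2q}$ and otherwise agrees with Theorem~\ref{main}. Since $g$ is strictly increasing, the reduction to a clique blowup of $F$ is unchanged. For even $\omega$ there is nothing more to prove. For odd $\omega$ we have $g(\omega)=g(\omega-1)+1$, and we first delete a stable set meeting every maximum clique, as in Corollary~\ref{reduction}. The value $g(\omega)$ is attained for every $\omega\ge2$: by $C_{2q+1}^t$ when $\omega=2t$, and by $C_{2q+1}^t$ with a universal vertex added when $\omega=2t+1$.

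\end{document}
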